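\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sP}{\mathsf{P}}
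\newcommand{\sR}{\mathsf{R}}
\newcommand{\IC}{IC}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\MHM}{\operatorname{MHM}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\defi}[1]{{\upshape\sffamily #1}}

\title[Determinantal local cohomology of one-sided equivariant modules]{Mixed Hodge structure on determinantal local cohomology of one-sided equivariant modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study local cohomology with support in a determinantal variety of $m\times n$ matrices, with coefficients in an arbitrary Hodge module that is equivariant for row operations. For all $m$ and $n$ we find the exact set of weights that a composition factor can have. In particular, Perlman's weight formula, known for the intersection cohomology modules of determinantal varieties, holds for all pure equivariant coefficients if and only if $m\geq n-1$ or $m=1$. For $m\geq n$ we determine the mixed Hodge module structure and the Hodge filtration in terms of Radon transforms between Grassmannians.
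\end{abstract}

\maketitle

\section{Introduction}

Let $Z$ be a closed subvariety of a smooth complex variety, and let $M$ be a mixed Hodge module. By Saito's theory \cite{Sai90}, each local cohomology module $H^j_Z(M)$ is again a mixed Hodge module, so it has a \defi{weight filtration} $W_\bullet$ and a \defi{Hodge filtration} $F_\bullet$. These filtrations reflect the singularities of $Z$ \cite{MP}, and they are seldom known explicitly.

Let $\X=\C^{m\times n}$, and let $\Z_q\subseteq\X$ be the variety of matrices of rank at most $q$. Raicu--Weyman \cite{RW} and L\H{o}rincz--Raicu \cite{LR} described the $\D$-modules underlying $H^j_{\Z_q}(\IC^H_{\Z_p})$ for $q<p$. Extending joint work with Raicu \cite{PR}, Perlman \cite[Theorem 3.1]{Per} determined their mixed Hodge module structure. He showed that a composition factor with support $\Z_r$ has weight
\begin{equation}\label{rule}
w+j+q-r,
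\end{equation}
where $w=\dim\Z_p$ is the weight of the coefficient module. The weights of $H^j_Z(\cO^H)$ have since been found for Schubert varieties in Grassmannians \cite{PerS} and in all compact Hermitian symmetric spaces \cite{PerH}, which includes the rank varieties of symmetric and skew-symmetric matrices. Applications to Du Bois complexes appear in \cite{KPR}. In each of these calculations, the support and the coefficients are equivariant for a group with finitely many orbits.

In this article we ask only for equivariance under the group $\GL_m=\GL_m(\C)$ of row operations, and we allow $m$ and $n$ to be arbitrary. The orbits now have moduli: they correspond to row spaces, which are points of the Grassmannians $\G_p=\Gr(p,\C^n)$. Every simple Hodge module $L$ on $\G_p$, with $p\leq\min(m,n)$, gives a simple equivariant module $\IC_p(L)$ on $\X$, and these are all of them. We call $p$ the \defi{rank} of $\IC_p(L)$; it is the rank of a general matrix in the support. The modules $\IC^H_{\Z_p}$ are obtained from constant $L$.

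Our first result determines which weights occur.

\begin{theorem}\label{range}
Let $0\leq r\leq q<\min(m,n)$, and put $e=\max(0,n-m-1)$. Let $M$ be a $\GL_m$-equivariant pure Hodge module of weight $w$ on $\X$, with no nonzero summand supported in $\Z_q$. Then each simple composition factor of rank $r$ of $H^j_{\Z_q}(M)$ has weight $w+j+k$, where
\begin{equation}\label{interval}
\max(0,\,q-r-e)\leq k\leq q-r.
\end{equation}
Conversely, every integer $k$ in this range occurs for some $j$, with $M$ the intersection cohomology Hodge module of a $\GL_m$-stable subvariety not contained in $\Z_q$.
\end{theorem}

Thus (\ref{rule}) holds for all $M$ and $q$ exactly when $m\geq n-1$ or $m=1$.

In the range $m\geq n$ considered in \cite{Per}, we calculate the modules themselves (Theorem \ref{main}). If $m>n$, then $H^j_{\Z_q}(\IC_p(L))$ is a direct sum of modules $\IC_r(N^j_r)$, where $N_r^j$ is an explicit sum of Radon transforms of $L$. If $m=n$ and $L$ is pure, the same formula gives the associated graded, and the only nonsplit extensions are those found in quotients of $\cO_\X[\det^{-1}]$. Taking $L$ constant gives \cite[Theorem 3.1]{Per} and \cite[Theorem 3.1]{LR}.

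\begin{example}
Let $m=4$, $n=3$, and let $C\subset\G_2\cong\mathbb{P}^2$ be a smooth curve of genus $g\geq1$. The matrices whose rows lie in a plane belonging to $C$ form a variety of dimension $9$. Let $M$ be its intersection cohomology Hodge module. By Theorem \ref{main}, $H^j_{\Z_1}(M)$ is nonzero only for $3\leq j\leq6$. For $j=3$ it is pure of weight $12$, and its summands have rank one. For $j=4,5,6$ it is the Hodge structure $H^{j-4}(C)(-7)$ placed at the origin, of weight $14$, $15$, $16$ respectively. In particular, it need not be of Tate type.
\end{example}

The next example is the smallest one in which (\ref{rule}) fails.

\begin{example}
Let $m=2$, $n=4$, and let $Y\supset\Z_1$ be the quadric of matrices whose two rows are orthogonal for a symplectic form. The module $H^1_Y(\cO^H_\X)(1)$ is a nonsplit extension of a module of weight $8$ supported at the origin by $\IC^H_Y$. Hence $H^1_{\Z_1}(\IC^H_Y)$ has a factor of rank zero and weight $8$, whereas (\ref{rule}) gives $9$.
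\end{example}

For $m<n$ we do not have a closed formula, and we do not determine the extensions. Instead, Theorem \ref{chains} calculates the associated graded of the weight filtration from explicit complexes built from Chern classes. It holds for all $m$ and $n$, and it also calculates $\gr^W H^j_Z(\cO_\X^H)$ for each $\GL_m$-stable $Z$ whose varieties of row spaces are smooth. Finally, Theorem \ref{hodge} and Corollary \ref{hodgecor} describe the Hodge filtration as a representation of $\GL_m$ when $m\geq n$, extending \cite[Theorem 3.1]{PR} and \cite[Corollary 1.4]{Per}.

\subsection*{Strategy and Organization} Section \ref{prelim} sets up the functors between matrices and Grassmannians. The proofs then have three steps.

\noindent\textbf{Step 1.} For $m\geq n$ we construct exact functors that extract the composition factors of a given rank, and we evaluate them on local cohomology (Sections \ref{SecPhi} and \ref{SecMain}). This gives new proofs of the known multiplicities and weights. We use \cite[Theorem 3.1]{Per} only to identify the extensions for square matrices.

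\noindent\textbf{Step 2.} For $m<n$ we apply Step 1 to a family of spaces of $m\times p$ matrices. This gives (\ref{interval}) with $n-m$ in place of $e$. A comparison with constant coefficients excludes the extra value (Section \ref{SecBounds}).

\noindent\textbf{Step 3.} We realize every weight using ample divisors in sub-Grassmannians (Section \ref{SecSharp}).

Section \ref{SecChains} contains the formula for all sizes, and Section \ref{SecHodge} treats the Hodge filtration.

\section{Preliminaries}\label{prelim}

\subsection{Hodge modules and functors}
We use algebraic mixed Hodge modules with rational coefficients and their six operations \cite{Sai90}. A \defi{complex} on $Y$ is an object of $D^b\MHM(Y)$, and $\cH^j$ denotes its cohomology modules. The constant complex is written $\Q_Y$. A complex $K$ is pure of weight $w$ if each $\cH^jK$ is pure of weight $w+j$. We put $K\tw{i}=K[2i](i)$, which has the same weight as $K$. The following facts are standard \cite{BBD,Sai90}.
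\begin{itemize}
\item Pure modules are semisimple, and a pure complex is the direct sum of its shifted cohomology modules. Proper direct images and smooth inverse images $f^*$ preserve pure complexes and their weights. The functors $f^*$ and $f_!$ never increase weights.
\item If $f$ is smooth and surjective with connected fibers of dimension $c$, then $f^*[c]$ is exact and fully faithful on modules, and its image is closed under subquotients.
\item On a partial flag variety, a pure module whose underlying perverse sheaf is a shifted local system is \defi{constant}, that is, the tensor product of $\cO^H$ with a Hodge structure.
\end{itemize}

\subsection{Local cohomology and its dual}
For a locally closed subset $\iota:Y\to\X$ we write $K_Y=\iota_!\iota^*K$. If $Y$ is closed, then $H^j_Y(K)=\cH^j(\iota_*\iota^!K)$, so that
\begin{equation}\label{dual}
H^j_Y(K)\cong\DD\,\cH^{-j}\big((\DD K)_Y\big),
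\end{equation}
where $\DD$ is the duality functor. We will mostly calculate with the right side.

A \defi{factor} of a complex $K$ is a simple subquotient of some $\cH^jK$. Given a reference weight $w$, we say that it has \defi{drop} $k$ if its weight is $w+j-k$. The reference weight will always be the weight of the pure complex from which $K$ was constructed. For example, if $K$ is pure, then all factors of $K[-k]$ have drop $k$. By (\ref{dual}), the bounds in Theorem \ref{range} are equivalent to the assertion that, for all $M$ as in the theorem, the factors of rank $r$ of $M_{\Z_q}$ have drop in the range (\ref{interval}).

\subsection{$\GL_m$-equivariant Hodge modules on $\C^{m\times n}$}
We identify $\X$ with $\Hom(U,V)$, where $U=\C^m$ and $V=\C^n$, so that the row space of $x$ is its image. Let $\iota_r:O_r\to\X$ be the locus of rank $r$, and let $\rho_r:O_r\to\G_r$ send $x$ to $\im x$.

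A mixed Hodge module on $\X$ is \defi{equivariant} if its underlying $\D$-module is $\GL_m$-equivariant. This property passes to subquotients. The fibers of $\rho_r$ are orbits with connected stabilizers, so the equivariant modules on $O_r$ are the modules $\rho_r^*N[mr]$ with $N\in\MHM(\G_r)$. We let $\IC_r(N)$ be the intermediate extension of $\rho_r^*N[mr]$. The simple equivariant modules of rank $r$ are then the $\IC_r(N)$ with $N$ simple. The \defi{rank $r$ part} of a pure equivariant module is the sum of its simple summands of rank $r$. All complexes on $\X$ below are constructed using equivariant maps, so their cohomology modules are equivariant.

For $0\leq r\leq p\leq n$ we consider the correspondences
$$
\G_p\xleftarrow{\ \pi\ }T_p=\{(W',x):\im x\subseteq W'\}\xrightarrow{\ \nu\ }\X,
\qquad
\G_p\xleftarrow{\ \alpha\ }\F_{r,p}=\{W\subseteq W'\}\xrightarrow{\ \beta\ }\G_r.
$$
The map $\pi$ is a vector bundle of rank $mp$, and $\nu$ is projective. The maps $\alpha$ and $\beta$ are Grassmann bundles of relative dimensions $r(p-r)$ and $(p-r)(n-p)$. We define
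$$
\sP_p=\nu_*\pi^*,\qquad \sR_{r,p}=\beta_*\alpha^*,\qquad \Delta_p=\iota_{p!}\rho_p^*,
$$
the last for $p\leq m$. The functor $\sR_{r,p}$ is the \defi{Radon transform}. Both $\sP_p$ and $\sR_{r,p}$ preserve pure complexes and their weights. By base change and duality,
\begin{equation}\label{basic}
\iota_r^*\sP_p\cong\rho_r^*\sR_{r,p},\qquad
\DD\sP_p\cong\sP_p\DD\tw{mp},\qquad
\DD\sR_{r,p}\cong\sR_{r,p}\DD\tw{r(p-r)}.
\end{equation}

\begin{lemma}\label{estimate}
Let $r<s\leq\min(m,n)$ and $N\in\MHM(\G_s)$. If $\cH^j(\iota_r^*\sP_s(N)[ms])\neq0$, then
$$j\leq(s-r)(n-m-s+r).$$
The inequality is strict if $N$ is simple and not constant.
\end{lemma}

\begin{proof}
Put $\tilde N=\alpha^*N[r(s-r)]$, a module on $\F_{r,s}$, and $c=(s-r)(n-s)$. By (\ref{basic}), the complex in question is obtained by applying the exact functor $\rho_r^*[mr]$ to $\beta_*\tilde N[(m-r)(s-r)]$. Since $\beta_*\tilde N$ lies in degrees $\leq c$, the inequality follows.

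Suppose that $N$ is simple and $N'=\cH^c\beta_*\tilde N\neq0$. Adjunction gives a nonzero map $\tilde N\to\beta^*N'[c](c)$. As $\tilde N$ is simple, it is therefore pulled back along $\beta$ as well as along $\alpha$. Let $\Sigma\subsetneq\G_s$ be the closed set where $N$ is not a shifted local system. Then $\alpha^{-1}(\Sigma)$ is a union of fibers of $\beta$. Any two points of $\G_s$ are joined by a chain of subspaces in which neighbors share an $r$-dimensional subspace. Hence $\Sigma$ is empty, and $N$ is constant.
\end{proof}

\begin{corollary}\label{small}
Let $s\leq\min(m,n)$ and $N\in\MHM(\G_s)$.
\begin{enumerate}
\item If $m\geq n$, then $\sP_s(N)[ms]\cong\IC_s(N)$.
\item Let $m\geq n$ and $r\neq s$, and suppose that $N$ and $N'\in\MHM(\G_r)$ are simple. Then $\Ext^1(\IC_s(N),\IC_r(N'))=0$, unless $m=n$ and both $N$ and $N'$ are constant.
\item If $m<n$ and $N$ is simple, then every factor of $\sP_s(N)$ has rank at least $s-(n-m)$. The inequality is strict if $N$ is not constant.
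\end{enumerate}
\end{corollary}

\begin{proof}
For $m\geq n$ the bound in Lemma \ref{estimate} is negative. Together with the same bound for $\DD N$, this proves (1).

For (2), duality allows us to assume $r<s$. The complex $\IC_s(N)_{\Z_{s-1}}$ lies in degrees $\leq-1$, so a nonzero extension gives a surjection from its $\cH^{-1}$ onto $\IC_r(N')$. Since $\iota_r^*$ is right exact, $\cH^{-1}\iota_r^*\IC_s(N)$ surjects onto $\rho_r^*N'[mr]$. By the lemma, $m=n$ and $N$ is constant. Then $\sR_{r,s}N$ has constant cohomology modules, so $N'$ is constant.

For (3), the complex $\sP_s(N)[ms]$ is pure, so each factor is a shifted summand. Replacing $N$ by $\DD N$ if needed, we may assume that a given factor of rank $r<s$ lies in degree $\geq0$. Now restrict to $O_r$ and apply the lemma.
\end{proof}

\subsection{Two lemmas on pure complexes}
The first lemma identifies the summands of $\sP_s(N)$. It is an instance of the method of intersection forms of de Cataldo--Migliorini \cite{dCM}. We write $\cW_s$ for a tautological subbundle of rank $s$.

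\begin{lemma}\label{euler}
Let $r\leq s\leq\min(m,n)$, let $c=(s-r)(m-r)$, and let $N$ be a pure complex on $\G_s$. The rank $r$ part of $\cH^{j+mr}\sP_s(N)$ is obtained by applying $\IC_r$ to the image of
$$
c_{s-r}(\cW_s/\cW_r)^{m-r}:\ \cH^{j-2c}(\sR_{r,s}N)(-c)\longrightarrow\cH^j(\sR_{r,s}N).
$$
Under this identification, a morphism between two complexes of the form $\sP_s(N)$, with possibly different $s$, acts on rank $r$ parts through its restriction to $O_r$.
\end{lemma}

\begin{proof}
For a complex $K$ let $J^i(K)$ be the image of $\cH^i\iota_r^!K\to\cH^i\iota_r^*K$. If $K$ is a simple equivariant module placed in degree $i'$, then $J^i(K)=0$ unless $i=i'$ and the module has rank $r$, in which case $J^i(K)$ is its restriction to $O_r$. So for pure $K$ with equivariant cohomology, the maps $K\leftarrow\tau_{\leq i}K\to\cH^iK[-i]$ identify $J^i(K)$ functorially with the restriction of the rank $r$ part of $\cH^iK$.

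Take $K=\nu_*\pi^*N$. The subvariety $\nu^{-1}(O_r)=O_r\times_{\G_r}\F_{r,s}$ of $T_s$ is smooth over $\G_s$, and its normal bundle is $\Hom(\ker x,\cW_s/\cW_r)$. By base change, $\iota_r^!K\to\iota_r^*K$ is cup product with the Euler class of this bundle. That class equals $c_{s-r}(\cW_s/\cW_r)^{m-r}$ modulo the ideal generated by classes of positive degree on $O_r$. Such classes induce zero maps on cohomology modules over $O_r$, because they act compatibly on every truncation $\tau_{\leq i}$. The lemma follows from (\ref{basic}).
\end{proof}

The second lemma compares arbitrary coefficients with constant ones. Let $L$ be a pure complex on $\G_p$, let $\kappa$ be the map from $\G_p$ to a point, and consider the adjunction morphism
$$\eta:L\longrightarrow L^\sharp:=\kappa^!\kappa_!L.$$
The complex $L^\sharp$ is a sum of shifted constant modules, and it is pure of the same weight as $L$.

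\begin{lemma}\label{compare}
For $r\leq p$ and all $j$, the kernel of $\cH^j\sR_{r,p}(\eta)$ has no nonzero constant summand.
\end{lemma}

\begin{proof}
The morphism $\kappa_!(\eta)$ is split injective. The functor $\alpha_*\alpha^*$ is a direct sum of functors $\tw{-i}$, so $\sR_{r,p}(\eta)$ is injective on hypercohomology over $\G_r$. Suppose that $C\neq0$ is a constant summand of the kernel, and regard $C[-j]$ as a summand of $\sR_{r,p}L$. Its map to $\sR_{r,p}L^\sharp$ factors through $\tau_{<j}\sR_{r,p}L^\sharp$. This truncation has no hypercohomology in degree $j+\dim\G_r$, while $C[-j]$ does. This contradicts injectivity.
\end{proof}

\section{The weight filtration}\label{SecWeight}

For $L\in\MHM(\G_p)$ we put $R^l_{r,p}(L)=\cH^{l+r(p-r)}(\sR_{r,p}L)$. Given $r\leq q<p$, we define integers $g_{r,i}$ and $a_r$ by
$$
\sum_i g_{r,i}\,t^i=\binom{p-r-1}{q-r}_t,\qquad
a_r=\binom{p-r}{2}-\binom{p-q}{2}-(m-r)(p-r),
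$$
where $\binom{a}{b}_t$ is the Gaussian binomial coefficient. We then set
\begin{equation}\label{defN}
N^j_r=\bigoplus_{i}R_{r,p}^{\,j-(p-q)^2-(m-p)(p-r)-2i}(L)(a_r-i)^{\oplus g_{r,i}}\ \in\MHM(\G_r).
\end{equation}

For square matrices we also need the modules $\cQ^H_r$ of \cite[Section 2.5]{Per}. The module $\cQ_n^H$ is $\cO^H_\X[\det^{-1}]$. It has one composition factor for each $0\leq s\leq n$, namely the Tate twist of $\IC^H_{\Z_s}$ of weight $n^2+n-s$. The module $\cQ^H_r$ is its quotient by $W_{n^2+n-r-1}$. The socle of $\cQ_r^H$ is its factor of rank $r$, already as a $\D$-module \cite[Lemma 6.3]{LR}.

\begin{theorem}\label{main}
Let $0\leq q<p\leq n\leq m$, let $L\in\MHM(\G_p)$, and let $M=\IC_p(L)$.
\begin{enumerate}
\item The modules $H^j_{\Z_q}(M)$ and $\bigoplus_{r=0}^q\IC_r(N^j_r)$ have the same composition factors, with multiplicity. If $M$ is pure of weight $w$, then $\IC_r(N^j_r)$ is pure of weight $w+j+q-r$.
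\item If $m>n$, then $H^j_{\Z_q}(M)\cong\bigoplus_{r=0}^q\IC_r(N^j_r)$.
\item If $m=n$ and $M$ is pure of weight $w$, then
$$
H^j_{\Z_q}(M)\cong\bigoplus_{r=0}^q\IC_r(\bar N^j_r)\ \oplus\ \bigoplus_{r=0}^q\cQ^H_r\otimes A_r.
$$
Here $\bar N^j_r$ is the sum of the nonconstant simple summands of $N^j_r$, and the $A_r$ are pure Hodge structures of weight $w+j+q-n^2-n$, which are determined by \textup{(1)}.
\end{enumerate}
\end{theorem}

The proof will show that for $m>n$ every equivariant mixed Hodge module is a direct sum of modules $\IC_p(L)$. So in that case the theorem covers all equivariant coefficients, and it may be iterated.

\subsection{Extracting the factors of a given rank}\label{SecPhi}
In this subsection $m\geq n$. The functors below are a substitute for the microlocal stalks used by Braden--Grinberg \cite{BG} to study the rank stratification. We define them using the kernel of Laumon's homogeneous Fourier transform \cite{LauF}.

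Let $\mathcal{E}$ be the direct image to $\mathbb{A}^1$ of the constant complex on $\mathbb{A}^1\setminus\{1\}$. Its stalk at $0$ is $\Q$, and $R\Gamma_c(\mathbb{A}^1,\mathcal{E})=0$. Hence
\begin{equation}\label{vanish}
R\Gamma_c(\mathbb{A}^i,f^*\mathcal{E})=0\quad\text{for every nonconstant affine linear function $f$ on $\mathbb{A}^i$.}
\end{equation}
Fix a surjection $\sigma:U\to V$, and let
$$E_r=\{(W,g)\in\G_r\times\End(V): g(v)=v\text{ for all }v\in W\}.$$
Let $\operatorname{pr}$, $\epsilon$ and $f$ send $(W,g)$ to $W\in\G_r$, to $g\sigma\in\X$ and to $\tr(g)-r\in\mathbb{A}^1$. For a complex $K$ on $\X$ we define
$$\Phi_r(K)=\operatorname{pr}_!(\epsilon^*K\otimes f^*\mathcal{E})\tw{r(n-r)}.$$

Evaluating $\Phi_r$ comes down to an analogue of a Gauss sum over matrices. For $a\geq b\geq0$, consider the function $\tr(y)=y_{11}+\cdots+y_{bb}$ on $b\times a$ matrices. Let $S_k(a,b)$ and $S_{\leq k}(a,b)$ be $R\Gamma_c$ of $\tr^*\mathcal{E}$ over the matrices of rank $k$ and of rank at most $k$. We say that a complex has \defi{type} $\sum_h b_ht^h$ if it is isomorphic to $\bigoplus_h\Q\tw{-h}^{\oplus b_h}$.

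\begin{lemma}\label{gauss}
The complex $S_k(a,b)[k]$ has type $t^{\binom k2}\binom bk_t$. If $b\geq1$, then $S_{\leq k}(a,b)[k]$ has type $t^{\binom{k+1}2}\binom{b-1}k_t$.
\end{lemma}

\begin{proof}
We use induction on $b$, the cases $b=0$ and $k=0$ being clear. Let $b,k\geq1$, and send a matrix $y$ of rank at most $k$ to the matrix $y'$ obtained by deleting its first column. The fiber over $y'$ is $\C^b$ if $y'$ has rank less than $k$, and it is the column span of $y'$ if $y'$ has rank $k$. The function $y_{11}$ is nonconstant on the fiber unless $y'$ has rank $k$ and its first row is zero. Over this last locus we have a vector bundle of rank $k$ on which $y_{11}=0$. By (\ref{vanish}),
$$S_{\leq k}(a,b)\cong S_k(a-1,b-1)\tw{-k},$$
which proves the second assertion. The first follows from the triangle
$$S_{\leq k-1}(a,b)[k-1]\longrightarrow S_k(a,b)[k]\longrightarrow S_{\leq k}(a,b)[k]\xrightarrow{+1},$$
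whose outer terms are pure of weight zero, and the identity $\binom bk_t=\binom{b-1}{k-1}_t+t^k\binom{b-1}k_t$.
\end{proof}

\begin{prop}\label{phi}
There are the following isomorphisms, functorial in a complex $L$ on $\G_p$.
\begin{enumerate}
\item $\Phi_p\sP_p(L)\cong L$, and $\Phi_r\sP_p(L)=0$ for $r\neq p$.
\item $\Phi_r\Delta_p(L)\cong\sR_{r,p}(L)\tw{-\binom{p-r}2}[r-p]$ for $r\leq p$.
\item $\Phi_r\big((\sP_pL)_{\Z_q}\big)\cong\bigoplus_i\sR_{r,p}(L)\tw{-i-\binom{q-r+1}2}[r-q]^{\oplus g_{r,i}}$ for $r\leq q<p$.
\end{enumerate}
\end{prop}

\begin{proof}
The functor $\Phi_r$ kills complexes supported in $\Z_{r-1}$, so we may assume $r\leq p$. Let $Y$ be $\Z_p$, $O_p$ or $\Z_q$ in the three cases. Base change and the projection formula give
$$\Phi_r\big((\sP_pL)_Y\big)\cong\beta_*(\alpha^*L\otimes\mathcal{S}),$$
where $\mathcal{S}$ is the direct image with compact supports to $\F_{r,p}$ of $f^*\mathcal{E}\tw{r(n-r)}$ from
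$$\{(W\subseteq W',g):(W,g)\in E_r,\ \im g\subseteq W',\ g\sigma\in Y\}.$$
Using local sections of $\GL(V)\to\F_{r,p}$, we see that this family and the function $f$ are Zariski locally trivial over $\F_{r,p}$. On a fiber, $g$ induces a map $y:V/W\to W'/W$, with $\operatorname{rank}g=r+\operatorname{rank}y$ and $f=\tr(y)$. The $g$ inducing a given $y$ form an affine space of dimension $r(n-r)$. So $\mathcal{S}$ is locally the constant complex with value
$$S_{\leq p-r}(n-r,p-r),\qquad S_{p-r}(n-r,p-r),\qquad\text{or}\qquad S_{\leq q-r}(n-r,p-r).$$
By Lemma \ref{gauss} it is pure. It is therefore the sum of its shifted cohomology modules, and these are constant. The formulas now follow from Lemma \ref{gauss} and $S_{\leq0}(a,0)=\Q$.
\end{proof}

By Corollary \ref{small}(1) and Proposition \ref{phi}(1), the functor $\Phi_r[-mr]$ sends $\IC_r(N)$ to $N$, and it kills $\IC_s(N)$ for $s\neq r$. Induction on length gives the following.

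\begin{corollary}\label{exact}
If $K$ has equivariant cohomology modules, then $\Phi_r(\cH^jK)[-mr]\cong\cH^{j-mr}\Phi_r(K)$. The functor $\Phi_r[-mr]$ is exact on equivariant modules. For simple $N$, the multiplicity of $\IC_r(N)$ in $\cH^jK$ is the multiplicity of $N$ in $\cH^{j-mr}\Phi_r(K)$.
\end{corollary}

\subsection{Proof of Theorem \ref{main}}\label{SecMain}
We start with (1). Put $k=q-r$, $c=(m-r)(p-r)$ and $h_i=\binom{p-r}2-\binom{p-q}2-i$. The polynomial $\sum g_{r,i}t^i$ is palindromic of degree $k(p-q-1)$, so we may replace the twist in Proposition \ref{phi}(3) by $\tw{-h_i}$. Since $\DD M\cong\sP_p(\DD L)[mp](mp)$, Corollary \ref{exact} shows that $\Phi_r[-mr]$ sends $\cH^{-j}((\DD M)_{\Z_q})$ to
\begin{equation}\label{dualN}
\bigoplus_iR_{r,p}^{-j+c-2h_i-k}(\DD L)(mp-h_i)^{\oplus g_{r,i}}.
\end{equation}
By (\ref{basic}), applying $\DD\circ\IC_r$ to (\ref{dualN}) gives $\IC_r$ of $\bigoplus_iR_{r,p}^{j-c+2h_i+k}(L)(h_i-c)^{\oplus g_{r,i}}$. This sum is $N^j_r$, because
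$$c-2h_i-k=(p-q)^2+(m-p)(p-r)+2i\qquad\text{and}\qquad h_i-c=a_r-i.$$
In view of (\ref{dual}), this proves the assertion on composition factors. If $M$ is pure of weight $w$, then $L$ has weight $w-mp$, and $\IC_r(N_r^j)$ has weight
$$(w-mp)+r(p-r)+(j-c+2h_i+k)-2(h_i-c)+mr=w+j+k.$$

For (2), let $H$ be any equivariant module. By Corollary \ref{small}(2) we have $H=\bigoplus H_r$, where all factors of $H_r$ have rank $r$. Each $H_r$ is the intermediate extension of its restriction to $O_r$, so it is of the form $\IC_r(N)$, and necessarily $N\cong\Phi_r(H)[-mr]$. Now take $H=\cH^{-j}((\DD M)_{\Z_q})$ and use (\ref{dualN}).

For (3), let $H=H^j_{\Z_q}(M)$. Two factors of $H$ of the same rank have the same weight, so they admit no nonsplit extension. With Corollary \ref{small}(2), this gives
$$H\cong\bigoplus_r\IC_r(\bar N^j_r)\oplus H',$$
where every factor of $H'$ is of the form $\IC_r(N)$ with $N$ constant.

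\begin{claim}
The module $H'$ is a quotient of $\cQ^H_n\otimes A$ for some semisimple mixed Hodge structure $A$.
\end{claim}

\begin{proof}
Write $\DD M=\sP_p(L_1)$ with $L_1$ a pure complex, and consider the map
$$\DD H=\cH^{-j}\big((\sP_pL_1)_{\Z_q}\big)\longrightarrow\cH^{-j}\big((\sP_pL_1^\sharp)_{\Z_q}\big)$$
induced by $\eta$. By Proposition \ref{phi}(3), the exact functor $\Phi_r[-mr]$ turns it into a sum of Tate twists of the maps $\cH^i\sR_{r,p}(\eta)$. By Lemma \ref{compare} it is injective on $\DD H'$. So $H'$ is a quotient of a direct sum of modules $H^i_{\Z_q}(\IC^H_{\Z_p})$ tensored with pure Hodge structures. By \cite[Theorem 3.1(1)]{Per}, each $H^i_{\Z_q}(\IC^H_{\Z_p})$ is a direct sum of Tate twists of the modules $\cQ^H_r$, which are quotients of $\cQ^H_n$.
\end{proof}

Write $H'=(\cQ^H_n\otimes A)/B$. Inside the rank $r$ subquotient of $\cQ_n^H\otimes A$, the submodule $B$ determines a Hodge substructure $B_r\subseteq A$. The image of $B$ in $\cQ^H_r\otimes(A/B_r)$ meets the socle trivially, so it is zero. In particular $B_0\subseteq\cdots\subseteq B_n\subseteq B_{n+1}:=A$. Choose splittings $B_{r+1}=B_r\oplus A_r$. The resulting surjection $\cQ^H_n\otimes A\to\bigoplus_r\cQ^H_r\otimes A_r$ kills $B$. Its target has the same length as $H'$, so it is isomorphic to $H'$. Part (1) gives the weight of $A_r$ and its vanishing for $r>q$. This completes the proof of Theorem \ref{main}.\qed

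\subsection{The range of weights}\label{SecBounds}
Now let $m$ and $n$ be arbitrary. For $s\leq p\leq\min(m,n)$ we put
$$\Psi_s=\sP_s\sR_{s,p}\big\langle-\tbinom{p-s}2\big\rangle.$$
The next lemma is a form of the Rickard complex of Chuang--Rouquier \cite{CR}. Cautis--Dodd--Kamnitzer \cite{CDK} related that complex to the weight filtration of an open direct image on a product of Grassmannians.

\begin{lemma}\label{rickard}
For every complex $L$ on $\G_p$, the complex $\Delta_p(L)$ is an iterated extension of the complexes $\Psi_s(L)[s-p]$, $0\leq s\leq p$, each occurring once.
\end{lemma}

\begin{proof}
Regard $O_p$ as an open subset of $T_p$, and let $K$ be the extension by zero of its constant complex to $T_p$. Let $\gamma_s$ be the projection to $T_p$ from the variety of triples $(W,W',x)$ with $\im x\subseteq W\subseteq W'$ and $\dim W=s$.

Zariski locally on $\G_p$, both $K$ and $\gamma_{s*}\Q$ are pulled back from the space of $m\times p$ matrices. As $m\geq p$, Corollary \ref{small}(1) shows that $\gamma_{s*}\Q$ is a shifted intersection cohomology module. Proposition \ref{phi}(2) and Corollary \ref{exact} show that, locally on $\G_p$, the factors of $K$ placed in their degrees are
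$$\gamma_{s*}\Q\big\langle-\tbinom{p-s}2\big\rangle[s-p],\qquad0\leq s\leq p.$$
In particular the support of every factor of $K$ dominates $\G_p$. A simple module is determined by any nonzero restriction to an open set, so this list holds globally. Now apply $\nu_*(\pi^*L\otimes-)$. It sends $K$ to $\Delta_p(L)$, and it sends $\gamma_{s*}\Q$ to $\sP_s\sR_{s,p}(L)$.
\end{proof}

\begin{prop}\label{delta}
If $L$ is a pure complex on $\G_p$, then each factor of rank $r$ of $\Delta_p(L)$ has drop between $p-r-e$ and $p-r$.
\end{prop}

\begin{proof}
For $m\geq n$ this follows from Proposition \ref{phi}(2) and Corollary \ref{exact}. So let $d=n-m\geq1$, in which case $e=d-1$. The factors of $\Psi_s(L)[s-p]$ have drop $p-s$ and rank at most $s$. By Lemma \ref{rickard}, this proves the upper bound.

For the lower bound, form a triangle $L_0\to L\to L^\sharp\xrightarrow{+1}$. It suffices to treat $\Delta_p(L^\sharp)$ and $\Delta_p(L_0)$, with the weight of $L$ as reference weight. The complex $\Delta_p(\Q)=\iota_{p!}\Q$ is unchanged by transposing matrices. So the case already proved shows that the factors of rank $r$ of $\Delta_p(L^\sharp)$ have drop $p-r$.

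By the long exact sequence and Lemma \ref{compare}, a factor $N$ of $\sR_{s,p}(L_0)$ either has drop $1$, or has drop $0$ and is not constant. By Corollary \ref{small}(3), $\sP_s(N)$ has a factor of rank $r$ only if $s\leq r+d$ in the first case, and only if $s\leq r+d-1$ in the second. In both cases its contribution to $\Psi_s(L_0)[s-p]$ has drop at least $p-r-d+1$. We conclude by Lemma \ref{rickard}.
\end{proof}

\begin{proof}[Proof of the bounds in Theorem \ref{range}]
We may assume that $M=\IC_p(L)$ is simple, with $p>q$. It is a summand of the pure complex $\sP_p(L)[mp]$. By (\ref{basic}), each $M_{O_s}$ is a summand of $\Delta_s$ applied to a pure complex of weight $w$, so Proposition \ref{delta} applies to it.

Consider a factor of $M_{\Z_q}$ of rank $r$ and drop $k$. We have $k\geq0$ because restriction does not increase weights. Since $M_{\Z_q}$ is an iterated extension of the $M_{O_s}$ with $s\leq q$, we have $k\leq q-r$. It is also an iterated extension of $M$ and the $M_{O_s}[1]$ with $s>q$. As $M$ has no factor of rank $r$, we get $k\geq(q+1-r-e)-1=q-r-e$.
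\end{proof}

\subsection{Every weight occurs}\label{SecSharp}
We prove the last assertion of Theorem \ref{range}. Put $p=q+1$. The value $k=q-r$ occurs for $M=\IC^H_{\Z_p}$ by Theorem \ref{main}(1), after transposing if $m<n$.

For the other values write $k=p-r-d$, so that $2\leq d\leq\min(n-m,p-r)$. Replacing $V$ by a subspace, we may assume $n=m+d$. Fix $V_1\subseteq V$ of dimension $p-r-d$, and choose a smooth ample divisor $S$ in the Grassmannian
$$\G'=\{W\in\G_p:W\supseteq V_1\}.$$
Let $M$ be the intersection cohomology Hodge module of the closure of $\rho_p^{-1}(S)$. It is simple of rank $p$, and it is self-dual up to a Tate twist. By the triangle $M_{O_p}\to M\to M_{\Z_q}\xrightarrow{+1}$, it suffices to prove the following.

\begin{claim}\label{sharp}
The complex $\Delta_p(\Q_S)$ has a factor of rank $r$ and drop $p-r-d+1$.
\end{claim}

\begin{proof}
We first reduce to $r=0$. Restrict to the matrices whose first $r$ rows are fixed general vectors, spanning $W_0\subseteq V$. By generic transversality, this restriction is non-characteristic for the finitely many factors of $\Delta_p(\Q_S)$. It is therefore exact up to a shift, it preserves drops, and it commutes with intermediate extension from each $O_s$. The restricted complex is the pullback of $\Delta_{p-r}(\Q_{S_0})$ from $\Hom(\C^{m-r},V/W_0)$, where $S_0=\{W\in S:W\supseteq W_0\}$. By Kleiman's transversality theorem, $S_0$ is a smooth ample divisor in $\{W\in\G_p:W\supseteq V_1+W_0\}$. So the claim follows from the case with parameters $(m-r,n-r,p-r,0)$.

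Assume then that $r=0$. Put $b=n-p\geq d$, so that $\G'\cong\Gr(d,\C^{d+b})$. Consider the Gysin triangle
$$L=\Q_S\tw{-1}\longrightarrow L'=\Q_{\G'}\longrightarrow C\xrightarrow{+1},$$
in which $L$ and $L'$ are pure of weight zero. Let $v=2md+2\binom{p-d}2$, and let $\mu^j(K)$ be the rank zero part of $\gr^W_v\cH^jK$. This is a cohomological functor. On pure complexes of weight zero it vanishes for $j\neq v$. We study the maps
$$\phi_s:\mu^v(\Psi_sL)\longrightarrow\mu^v(\Psi_sL').$$
For $s>d$ both sides vanish, by Corollary \ref{small}(3). We will show that
\begin{equation}\label{phis}
\text{$\phi_d$ has zero source and nonzero target,\ \ $\phi_{d-1}$ is onto,\ \ and $\phi_s$ is bijective for $s\leq d-2$.}
\end{equation}

Let $s\leq d$ and $c=d-s$. Let $\F'$ and $\F_S$ be the preimages of $\G'$ and $S$ in $\F_{s,p}$. We omit Tate twists. By Lemma \ref{euler}, $\phi_s$ is the Gysin map
$$c_s(\cW_s)^m\cdot H^*(\F_S)\longrightarrow c_s(\cW_s)^m\cdot H^*(\F'),$$
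taken in degree $v-2\binom{p-s}2$ of the target. Let $V_0\subset V$ be general of dimension $d$, and set
$$B=\{(W\subseteq W')\in\F':W\subseteq V_0\},\qquad B_S=B\cap\F_S.$$
These are transverse zero loci of a section of $(\cW_s^*)^{\oplus m}$. So multiplication by $c_s(\cW_s)^m$ is, up to sign, restriction to $B$ or $B_S$ followed by the Gysin map.

The variety $B$ is a $\Gr(c,\C^{c+b})$-bundle over $\Gr(s,V_0)$, of dimension $c(b+s)$. Its cohomology is generated by tautological Chern classes, so $H^*(\F')\to H^*(B)$ is onto. By duality the Gysin map $H^*(B)\to H^*(\F')$ is injective. Thus the target of $\phi_s$ is $H^h(B)$, where
$$h=v-2\tbinom{p-s}2-2ms=c(2b-c+1)=\dim B+c(b-d+1)\geq\dim B+c.$$
If $c=0$, then $B$ is a point, $B_S$ is empty and $h=0$. This proves the assertion on $\phi_d$.

The map $B\to\G'$ is semismall onto its image. Indeed, the locus where $\dim(W'\cap V_0)=s+t$ has dimension $\dim B-t(b-d+2s+t)$, and the fibers over it have dimension $st$. Hence the hard Lefschetz theorem holds on $B$ for the class of $B_S$ \cite{dCM}. Moreover $H^i(B\setminus B_S)=0$ for $i>\dim B$ by Artin vanishing, as $\G'\setminus S$ is affine.

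If $c\geq1$, hard Lefschetz shows that the composition $H^{h-2}(\F')\to H^{h-2}(B_S)\to H^h(B)$ is onto. The first map factors through $H^{h-2}(\F_S)$, so $\phi_s$ is onto. If $c\geq2$, then $H^{h-1}(B\setminus B_S)=0$, so $H^{h-2}(B_S)\to H^h(B)$ is injective. Every element of the source of $\phi_s$ comes from $H^{h-2}(B_S)$, so $\phi_s$ is injective. This proves (\ref{phis}).

The only possible nonzero values of $\mu^j(\Psi_s(C)[s-p])$ are $\operatorname{coker}\phi_s$ for $j=v+p-s$, and $\ker\phi_s$ for $j=v+p-s-1$. By (\ref{phis}), all nonzero values lie in the single degree $j=v+p-d$, and there is one for $s=d$. Lemma \ref{rickard} gives $\mu^{v+p-d}(\Delta_pC)\neq0$. On the other hand $\mu^{v+p-d}(\Delta_pL')=0$, since Proposition \ref{delta} excludes drop $p-d$ in rank zero. Therefore $\mu^{v+p-d+1}(\Delta_pL)\neq0$, as claimed.
\end{proof}

This completes the proof of Theorem \ref{range}.

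\subsection{A formula for all sizes, and other supports}\label{SecChains}
Let $Z\subseteq\X$ be closed and $\GL_m$-stable. Let $Y_s=\rho_s(Z\cap O_s)$ be its variety of $s$-dimensional row spaces, a closed subset of $\G_s$ which is empty for $s>m$. Fix $0\leq p\leq n$ and a pure complex $L$ of weight $w$ on $\G_p$.

For $r\leq\min(m,p)$ and a nonempty set $I=\{i_0<\cdots<i_k\}\subseteq\{r,\ldots,p\}$, consider the variety of chains
$$W\subseteq W_{i_0}\subset\cdots\subset W_{i_k}\subseteq W',\qquad W\in\G_r,\quad W_i\in Y_i,\quad W'\in\G_p.$$
Let $\alpha_I$ and $\beta_I$ be its projections to $\G_p$ and $\G_r$. We let $C^j_{r,I}$ be the image of multiplication by $c_{i_0-r}(\cW_{i_0}/\cW_r)^{m-r}$ in $\cH^j(\beta_{I*}\alpha_I^*L)$, and we put $C_r^{k,j}=\bigoplus_{|I|=k+1}C^j_{r,I}$. The use of such chains follows Vassiliev's topological order complexes \cite{Vas}.

\begin{theorem}\label{chains}
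Suppose that $Z=\Z_q$, or that $p=n$ and every $Y_s$ is smooth. Then the alternating sums of the pullback maps make $C_r^{\bullet,j}$ a complex, and the rank $r$ part of
$$\gr^W_{w+j+mr}\cH^{j+mr+k}\big((\sP_pL)_Z\big)$$
is $\IC_r\big(H^k(C_r^{\bullet,j})\big)$.
\end{theorem}

\begin{proof}
For nonempty $I\subseteq\{0,\ldots,p\}$, let $T_I$ be the variety of pairs consisting of $x\in\X$ and a chain $\im x\subseteq W_{i_0}\subset\cdots\subset W_{i_k}\subseteq W'$ as above. It has a proper map $\gamma_I$ to $\nu^{-1}(Z)\subseteq T_p$. The six operations lift to stable $\infty$-categories \cite{Tub}, so we may form the finite homotopy limit of the complexes $\gamma_{I*}\Q$ under pullback.

The natural map from $\Q_{\nu^{-1}(Z)}$ to this limit is an isomorphism, as one checks on stalks. Over a point where $x$ has rank $s$, the fiber of $T_I$ is empty if $i_0<s$, and it is a point if $I=\{s\}$. The remaining terms cancel in pairs, because $T_{I\cup\{s\}}\to T_I$ is an isomorphism on fibers when $i_0>s$.

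Apply $\nu_*(\pi^*L\otimes-)$. The term indexed by $I$ becomes $\sP_{i_0}(N_I)$, where $N_I$ is the direct image to $\G_{i_0}$ of the pullback of $L$ to the variety of chains $W_{i_0}\subset\cdots\subset W_{i_k}\subseteq W'$. Under either hypothesis this variety is smooth over $\G_p$, so $N_I$ is pure of weight $w$. Filtering by $|I|$ gives a spectral sequence
$$E_1^{k,i}=\bigoplus_{|I|=k+1}\cH^i\sP_{i_0}(N_I)\ \Longrightarrow\ \cH^{i+k}\big((\sP_pL)_Z\big).$$
The term $E_1^{k,i}$ is pure of weight $w+i$. So the sequence degenerates at $E_2$, and $E_2^{k,i}=\gr^W_{w+i}\cH^{i+k}$. We have $\sR_{r,i_0}N_I=\beta_{I*}\alpha_I^*L$ by base change. Lemma \ref{euler} then identifies the rank $r$ part of $E_1^{\bullet,j+mr}$ with $\IC_r(C_r^{\bullet,j})$.
\end{proof}

For $Z=\Z_q$, Theorem \ref{chains} and (\ref{dual}) determine $\gr^WH^j_{\Z_q}(\IC_p(L))$ for every simple $L$ and all $m,n$, by induction on $p$. Indeed, $\sP_p(L)[mp]$ is the direct sum of $\IC_p(L)$ and of shifted modules of smaller rank, which are listed by Lemma \ref{euler}. For $p=n$ we have $\sP_n(\Q)=\Q_\X$, so the theorem calculates the weight filtration of $H^j_Z(\cO^H_\X)=(\DD\cH^{mn-j}\Q_Z)(-mn)$.

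\begin{remark}
Let $m\geq n$. By Corollary \ref{small}(1) and Lemma \ref{euler}, only sets with $i_0=r$ contribute, so $C_r^{\bullet,j}$ does not depend on $m$. Without any smoothness hypothesis, Corollary \ref{exact} reads the factors of $(\sP_pL)_Z$ from the complexes $\Phi_r((\sP_pL)_Z)$. By their definition, these also depend only on $L$ and the $Y_s$.
\end{remark}

\begin{example}
Let $n=5\leq m$, and let $Z$ consist of the matrices whose row space lies in the cone over a smooth cubic threefold. Then $Y_1$ is the cubic, $Y_2$ is its Fano surface of lines, and $Y_3$ is empty. The complex $C_0^{\bullet,j}$ is quasi-isomorphic to the incidence map $\tilde H^j(Y_1)\to H^{j-2}(Y_2)(-1)$, placed in degrees $1$ and $2$. By \cite{CG}, this map is injective, and its cokernel has dimension $44$ for $j=4$, dimension $10$ for $j=5$, and is zero otherwise. So the simple $\D$-module supported at the origin occurs $44$ times in $H^{5m-6}_Z(\cO^H_\X)$, with weight $10m-4$, and $10$ times in $H^{5m-7}_Z(\cO_\X^H)$, with weight $10m-5$. It occurs in no other degree.
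\end{example}

\section{The Hodge filtration}\label{SecHodge}

In this section $m\geq n$. We use left $\D$-modules, with the Hodge filtration of $\cO^H$ starting in level zero, and we identify modules on $\X$ with their global sections.

\subsection{The Hodge filtration on $\IC_p(L)$}
Let $\cW$ and $\cV$ be the tautological subbundle and quotient bundle on $\G_p$. For partitions $\lambda$ and $\mu$ with at most $p$ and $n-p$ parts, let $\bS_{[\lambda;\mu]}U$ be the irreducible representation of $\GL(U)$ with highest weight $(\lambda_1,\ldots,\lambda_p,0,\ldots,0,-\mu_{n-p},\ldots,-\mu_1)$. We put
$$\mathcal{B}_{\lambda,\mu}=\bS_\lambda\cW^*\otimes\bS_\mu\cV\otimes(\det\cV)^{m-n},\qquad c_p=(m-p)(n-p).$$

\begin{theorem}\label{hodge}
For $L\in\MHM(\G_p)$ and $k\in\mathbb{Z}$ there is an isomorphism of $\GL(U)$-representations
$$
\gr^F_k\IC_p(L)\cong\bigoplus_{\lambda,\mu}\bS_{[\lambda;\mu]}U\otimes(\det U)^{p-n}\otimes H^0\big(\G_p,\ \gr^F_{k-c_p-|\mu|}L\otimes\mathcal{B}_{\lambda,\mu}\big).
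$$
\end{theorem}

\begin{proof}
Write $T=T_p$ and $\G=\G_p$, and let $\cT$ denote tangent bundles. By Corollary \ref{small}(1), $\IC_p(L)$ is the direct image under $\nu$ of the filtered module $\pi^*(L,F)$. We have $\dim\X-\dim T=c_p$. Laumon's formula \cite{LauD} and the strictness of projective direct images \cite{Sai90} give
$$
\gr^F_{\bullet+c_p}\IC_p(L)\cong\mathbb{H}^0\big(T,\ \omega_{T/\X}\otimes\pi^*\gr^F_\bullet L\otimes^{\mathbb{L}}_{\Sym\cT_T}\nu^*\Sym\cT_\X\big).
$$
The algebra $\Sym\cT_T$ acts on $\pi^*\gr^FL$ through $\pi^*\Sym\cT_\G$. The relative tangent bundle $\cT_{T/\G}$ is a subbundle of $\nu^*\cT_\X$ with quotient $\pi^*(U^*\otimes\cV)$. Also $\omega_{T/\X}$ is the pullback of $(\det U)^{p-n}\otimes(\det\cV)^{m-n}$. So the right side is
$$
(\det U)^{p-n}\otimes\mathbb{H}^0\big(\G,\ (\det\cV)^{m-n}\otimes\gr^FL\otimes^{\mathbb{L}}_{\Sym\cT_\G}\mathcal{A}\big),
\qquad\mathcal{A}=\Sym(U\otimes\cW^*)\otimes\Sym(U^*\otimes\cV).
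$$
Here $\mathcal{A}$ is graded by its second factor, and $\cT_\G=\cW^*\otimes\cV$ maps onto its quadratic $\GL(U)$-invariants. Since $m\geq\operatorname{rank}\cW+\operatorname{rank}\cV$, separation of variables in the stable range \cite{HTW} gives an equivariant isomorphism of graded $\Sym\cT_\G$-modules
$$\mathcal{A}\cong\Sym\cT_\G\otimes\bigoplus_{\lambda,\mu}\bS_{[\lambda;\mu]}U\otimes\bS_\lambda\cW^*\otimes\bS_\mu\cV,$$
with the summand indexed by $(\lambda,\mu)$ in degree $|\mu|$. Substituting this proves the theorem.
\end{proof}

For $L=\cO^H_{\G_p}$ only the terms with $|\mu|=k-c_p$ remain, and the Borel--Weil theorem gives the formula of \cite[Theorem 3.1]{PR}, viewed as a representation of $\GL_m$.

\subsection{The Hodge filtration on a local cohomology module}
The functor $\gr^F_k$ is exact on mixed Hodge modules, and $\GL_m$ is reductive. Theorem \ref{main}(1) therefore has the following consequence.

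\begin{corollary}\label{hodgecor}
Let $0\leq q<p\leq n\leq m$ and $L\in\MHM(\G_p)$. As representations of $\GL_m$,
$$\gr^F_kH^j_{\Z_q}(\IC_p(L))\cong\bigoplus_{r=0}^q\gr^F_k\IC_r(N^j_r),$$
where $N^j_r$ is given by \textup{(\ref{defN})}, and each summand is given by Theorem \ref{hodge}.
\end{corollary}

\end{document}
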